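# Complete photon antibunching at full transparency in cavity EIT with weakly coupled atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-photon response of a weakly driven cavity under electromagnetically induced transparency (EIT) is obtained exactly for any number $N$ of atoms. For four-level atoms, the anharmonicity is bounded by the single-atom coupling for all $N$ and all detunings. The antibunching has the sharp limit $g^{(2)}(0)>(1+C)^{-2}$, where $C$ is the single-atom cooperativity. One additional ground-state sublevel removes this limit: for every $C>0$, the two-photon amplitude can be cancelled exactly while the linear transmission remains that of the empty cavity. With many weakly coupled atoms, the antibunching dip is long-lived and free of oscillations. A lower bound on the group delay needed for such a dip is derived for arbitrary level schemes, and the five-level scheme meets it within a factor of eight.

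---

An ideal photon blockade device transmits single photons without loss and never transmits two at once. Meeting both requirements normally calls for strong coupling of individual atoms to a cavity. The four-level EIT scheme [1,2] meets the first automatically, because a single photon enters through a dark state. It is therefore a natural setting in which to ask how weak the coupling may be before the second requirement fails.

The original adiabatic treatment of this scheme breaks down at high dispersion [3]. Werner and Imamoğlu [4] turned to the exact dressed states, and conjectured from limiting cases that the single-atom anharmonicity cannot exceed the coupling $g_{24}$. They also argued heuristically that blockade survives with many atoms at nonzero one-photon detuning, and supported this numerically for two atoms. Later work treated one atom in detail [5], up to three atoms numerically [6], and large ensembles perturbatively [7]. Recent cavity-EIT proposals combine high transmission with small $g^{(2)}(0)$, using one or two strongly coupled atoms [8].

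Destructive interference can give antibunching with weak nonlinearities [9,10]. However, its many-emitter form [11] has a transmission that vanishes as $N$ grows, and its long-lived form [12] operates near a zero of the one-photon amplitude. The closest result to ours is that of Dong *et al.* [13], who obtain $g^{(2)}(0)\propto N^{-2}$ at unit transmission from emitters with a direct two-photon coupling to the cavity.

We use only one-photon couplings and noninteracting atoms. We first prove the conjecture of Ref. [4] for all $N$ and find the best antibunching that the four-level scheme allows. We then show that a fifth level gives complete antibunching at full transparency for any cooperativity. Throughout, $g^{(2)}(\tau)$ and the transmission refer to the limit of vanishing drive.

Consider the level scheme of Ref. [4] with an additional stable level $|5\rangle$, shifted from $|2\rangle$ by $\varepsilon\neq0$. These could be two Zeeman sublevels addressed by the two circular components of one coupling laser. At two-photon resonance, the effective non-Hermitian Hamiltonian is $-i\hbar M$, where

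$$
M=\kappa a^\dagger a+\sum_{j=1}^N\Big\{\tilde\Gamma_3\sigma^j_{33}+\tilde\Gamma_4\sigma^j_{44}+i\varepsilon\sigma^j_{55}
+i\big[ga\sigma^j_{31}+\Omega\sigma^j_{32}+\Omega'\sigma^j_{35}+a(h\sigma^j_{42}+h'\sigma^j_{45})+{\rm H.c.}\big]\Big\}.
\tag{1}
$$

Here $\tilde\Gamma_3=\Gamma_3+i\delta$, $\tilde\Gamma_4=\Gamma_4+i\Delta$, $g=g_{13}$ and $h=g_{24}$. All couplings are positive except $\Omega\ne0$, which carries the phase of the loop 2–3–5–4. Omitting level 5 gives the four-level scheme. Additional ground levels have been used before to enhance classical Kerr coefficients [14].

The master equation is $\dot\rho=-M\rho-\rho M^\dagger+\mathcal J\rho+\mathcal E_p[a^\dagger-a,\rho]$, where $\mathcal J$ contains the quantum jumps. Level 4 decays to the stable levels at rate $2\Gamma_4$. Level 3 decays at rate $2\Gamma_3=\gamma_{31}+\gamma_c$, with $\gamma_{31}>0$ going to level 1 and $\gamma_c$ to levels 2 and 5. We define

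$$
G=\sqrt N g,\qquad G_1=\sqrt{N-1}\,g,\qquad \alpha=\frac{G^2}{|\Omega|^2},\qquad C=\frac{h^2+h'^2}{\kappa\Gamma_4}.
\tag{2}
$$

The operator $M$ conserves the excitation number $n$, to which a photon or an atom in level 2, 3 or 5 contributes one, and an atom in level 4 contributes two. Without the drive, every manifold $n\ge1$ empties. Otherwise $M$ would have an eigenvector in that manifold with no photons and no atoms in levels 3 or 4. For four-level atoms this is excluded by $\Omega\neq0$. For five-level atoms, each excited atom would have to be in the state $\Omega'|2\rangle-\Omega|5\rangle$, and no such state is an eigenvector of $\varepsilon\sum_j\sigma_{55}^j$.

The steady state can therefore be expanded in $\beta=\mathcal E_p/\kappa$ in the usual way [10,15]. The amplitudes $\beta^n|\psi_n\rangle$ obey $M|\psi_n\rangle=\kappa a^\dagger|\psi_{n-1}\rangle$, where $|\psi_0\rangle=|0\rangle$ is the ground state. The first is the cavity-EIT state

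$$
|\psi_1\rangle=D^\dagger|0\rangle,\qquad D^\dagger=a^\dagger-\frac g\Omega\sum_j\sigma^j_{21}.
\tag{3}
$$

Its photon amplitude is one, so the transmission equals that of the empty resonant cavity for all parameters. The group delay is $(1+\alpha)/\kappa$. The field amplitude at time $\tau$ after a photon is detected, relative to its stationary value, is

$$
A(\tau)=1+\langle0|a|\xi(\tau)\rangle,\qquad |\xi(\tau)\rangle=e^{-M\tau}\big(a|\psi_2\rangle-|\psi_1\rangle\big).
\tag{4}
$$

The jumps $3\to2$ and $3\to5$ conserve $n$, so they affect $g^{(2)}$ even at vanishing drive. With $n_3=\sum_j\sigma_{33}^j$, their effect is bounded by

$$
0\le g^{(2)}(\tau)-|A(\tau)|^2\le\gamma_c\left[\frac{\langle\psi_2|n_3|\psi_2\rangle}{2\kappa}+\int_0^\tau\langle\xi(t)|n_3|\xi(t)\rangle\,dt\right].
\tag{5}
$$

To see this, note that jumps which lower $n$ contribute only at higher order in $\beta$, while those which conserve $n$ annihilate $|\psi_0\rangle$ and $|\psi_1\rangle$. The leading blocks of $\rho$ with $n,m\le2$ are thus $|\psi_n\rangle\langle\psi_m|$, apart from a positive addition $\rho'$ at $n=m=2$. This addition is fed at rate $\gamma_c\langle\psi_2|n_3|\psi_2\rangle$ and drained at a rate of at least $2\kappa\,{\rm Tr}(a^\dagger a\rho')$.

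After a detection, the $n=1$ block is the unnormalized pure state $|\psi_1\rangle+|\xi(\tau)\rangle$ plus a positive remainder. The trace of the remainder starts at ${\rm Tr}(a^\dagger a\rho')$ and grows at most at rate $\gamma_c\langle\xi|n_3|\xi\rangle$. Since $a^\dagger a\le1$ in this block, Eq. (5) follows.

We now solve the $n=2$ manifold in the normalized symmetric basis. Let $x$ be the amplitude of two photons, and $x_4$ that of one atom in level 4. For $k,l\in\{2,3,5\}$, let $x_k$ describe one photon with one atom in level $k$, and let $x_{kl}$ describe two excited atoms. Then $A(0)=\sqrt2x$, and

$$
\begin{aligned}
2\kappa x+i\sqrt2Gx_3&=\sqrt2\kappa,\\
(\kappa+\tilde\Gamma_3)x_3+i(\sqrt2Gx+\Omega x_2+\Omega'x_5+\sqrt2G_1x_{33})&=0,\\
\kappa x_2+i(\Omega^*x_3+hx_4+G_1x_{23})&=-\kappa G/\Omega,\\
(\kappa+i\varepsilon)x_5+i(\Omega'x_3+h'x_4+G_1x_{35})&=0,\\
\tilde\Gamma_4x_4+i(hx_2+h'x_5)&=0.
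\end{aligned}
\tag{6}
$$

The two-atom amplitudes, which are absent for $N=1$, satisfy

$$
\begin{aligned}
\Omega^*x_{23}&=0,\\
\varepsilon x_{25}+\Omega^*x_{35}+\Omega'x_{23}&=0,\\
\sqrt2\varepsilon x_{55}+\Omega'x_{35}&=0,\\
\sqrt2\tilde\Gamma_3x_{33}+i(G_1x_3+\Omega x_{23}+\Omega'x_{35})&=0,\\
(\tilde\Gamma_3+i\varepsilon)x_{35}+i(G_1x_5+\sqrt2\Omega'x_{33}+\sqrt2\Omega'x_{55}+\Omega x_{25})&=0,\\
\tilde\Gamma_3x_{23}+i(G_1x_2+\sqrt2\Omega^*x_{33}+\sqrt2\Omega x_{22}+\Omega'x_{25})&=0.
\end{aligned}
\tag{7}
$$

The last equation only determines $x_{22}$. The others give $x_{23}=0$ and

$$
K\begin{pmatrix}\sqrt2x_{33}\\x_{35}\end{pmatrix}=-iG_1\begin{pmatrix}x_3\\x_5\end{pmatrix},\qquad
K=\begin{pmatrix}\tilde\Gamma_3&i\Omega'\\i\Omega'&\eta\end{pmatrix},
\tag{8}
$$

where $\eta=\tilde\Gamma_3+i\varepsilon-i(|\Omega|^2+\Omega'^2)/\varepsilon$. With $\Lambda=\det K$, define

$$
z=\kappa+\tilde\Gamma_3+\frac{G_1^2\eta}\Lambda,\qquad
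v=\kappa+i\varepsilon+\frac{G_1^2\tilde\Gamma_3}\Lambda,\qquad
\tilde\Omega=\Omega'\Big(1-\frac{G_1^2}\Lambda\Big).
$$

The first, third and fourth lines of Eq. (6) become

$$
1-A(0)=\frac{iGx_3}\kappa,\qquad
x_2+\frac G\Omega=-i\,\frac{\Omega^*x_3+hx_4}{\kappa},\qquad
x_5=-i\,\frac{\tilde\Omega x_3+h'x_4}{v}.
\tag{9}
$$

The remaining two lines read $Rx_3+Bx_4=0$ and $B'x_3+Qx_4=ihG/\Omega$, with

$$
R=z+\frac{\tilde\Omega^2}v+\frac{G^2+|\Omega|^2}\kappa,\qquad
Q=\tilde\Gamma_4+\frac{h^2}\kappa+\frac{h'^2}v,
$$

$$
B=\frac{\Omega h}\kappa+\frac{\tilde\Omega h'}v,\qquad
B'=\frac{\Omega^*h}\kappa+\frac{\tilde\Omega h'}v .
$$

The exact result for every $N$ is therefore

$$
A(0)=1-\frac{G^2h}{\kappa(RQ-BB')}\left(\frac h\kappa+\frac{\tilde\Omega h'}{\Omega v}\right).
\tag{10}
$$

None of $\Lambda$, $v$ and $RQ-BB'$ can vanish, even at $\Omega=0$. Indeed, $K$ has a positive definite Hermitian part. So does the matrix of Eq. (6) once Eq. (8) is inserted, and elimination of variables preserves this property.

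Consider first the four-level scheme. The collective dark state [16] $|D_2\rangle=\frac12D^{\dagger2}|0\rangle$ satisfies

$$
M|D_2\rangle=\kappa a^\dagger|\psi_1\rangle-\frac{igh}{\Omega}\sum_j\sigma^j_{41}|0\rangle,\qquad
\langle D_2|D_2\rangle=\frac12+\alpha+\frac{N-1}{2N}\alpha^2 .
\tag{11}
$$

Without damping, the Hamiltonian $H=-iM$ is Hermitian and $\|HD_2\|^2=h^2\alpha$. By the spectral theorem, $H$ has a symmetric $n=2$ eigenstate with eigenvalue of modulus at most $\|HD_2\|/\|D_2\|$. The anharmonicity $U$, defined as the distance from $2\omega_{cav}$ to the nearest such level, thus obeys

$$
U\le g_{24}\sqrt{\frac{2\alpha}{1+2\alpha+(1-1/N)\alpha^2}}\le\frac{g_{24}}{\sqrt{1+\sqrt{1-1/N}}}
\tag{12}
$$

for all detunings. This proves the conjecture of Ref. [4] and extends it to all $N$.

The constant in Eq. (12) cannot be improved. At $h=\Delta=0$ and $\delta\neq0$, the undamped Eqs. (6) and (7) show that the symmetric null space is spanned by $|D_2\rangle$ and the level-4 state. Degenerate perturbation theory then saturates the first inequality as $h\to0$, and optimizing $\alpha$ gives the second.

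The photon statistics also have a sharp limit. Put $u=h^2/\tilde\Gamma_4$ and $w=\kappa+u$. For $\Omega'=h'=0$, Eq. (10) becomes

$$
\frac{A(0)}{1-A(0)}=\frac{\kappa w}{G^2u}\left[z+\frac{G^2+|\Omega|^2}w\right],\qquad
z=\kappa+\tilde\Gamma_3+\frac{(N-1)g^2}{\tilde\Gamma_3}.
\tag{13}
$$

For $N\ge2$ and strong coupling, the last term of $z$ is large at $\delta=0$. This accounts for the loss of antibunching on resonance found in Ref. [4].

Writing $\tan\varphi=\Delta/\Gamma_4$, we have

$$
|u|=\kappa C\cos\varphi,\qquad {\rm Re}\,w=\kappa(1+C\cos^2\varphi),\qquad |w|^2=\kappa^2[1+(2C+C^2)\cos^2\varphi].
$$

These give $|w|\ge|u|$ and $|u||w|\le\kappa C\,{\rm Re}\,w$. We bound the modulus of the bracket in Eq. (13) from below by its real part and use ${\rm Re}\,z\ge\kappa+\Gamma_3$. This yields $|1-A(0)|\le C_N|A(0)|$, and hence, by Eq. (5),

$$
g^{(2)}(0)\ge\frac1{(1+C_N)^2}>\frac1{(1+C)^2},\qquad
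\frac1{C_N}=\frac{1+1/\alpha}C+\frac{\kappa(\kappa+\Gamma_3)}{Ng^2}.
\tag{14}
$$

To approach this bound, take $\Delta=0$ and $\delta=G$, and let $N\to\infty$ at fixed $\alpha$. Then $z$ stays bounded and the ratio in Eq. (13) tends to $(1+1/\alpha)/C$. The jump correction vanishes because $\langle\psi_2|n_3|\psi_2\rangle\le2|x_3|^2=O(1/N)$. Letting $\alpha$ grow shows that *$(1+C)^{-2}$ is the exact infimum of $g^{(2)}(0)$ for four-level atoms*.

Many atoms can therefore be far better than one. When $g\ll\kappa$, Eq. (14) forbids appreciable single-atom antibunching however large $C$ is, whereas an ensemble approaches the optimum. When $C\ll1$, no number of these atoms helps.

Before restoring level 5, we ask what transparency allows for an arbitrary level scheme. The atoms may now differ from one another. We keep the conservation of $n$ by $M$, and assume that all excitations eventually decay.

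Let $m_j$ be the internal part of $M$ for atom $j$. Its Hermitian part is nonnegative, and we take it to be at least $\Gamma_4$ on the doubly excited levels. Let the cavity coupling be $aV_j^\dagger+{\rm H.c.}$, and let $W_j$ be the part of $V_j^\dagger$ leading from singly to doubly excited levels. Transparency means that each atom has a singly excited, undamped vector $d_j$ with $m_jd_j=-iV_j^\dagger|1\rangle$ and $V_jd_j=0$. Equations (2) and (3) generalize to

$$
\alpha=\sum_j\|d_j\|^2,\qquad C=\max_j\frac{\|W_j\|^2}{\kappa\Gamma_4},\qquad D^\dagger=a^\dagger+\sum_j|d_j\rangle\langle1|_j .
$$

Under these assumptions,

$$
|1-A(0)|^2\le\frac{C^2\alpha}4,\qquad 2\kappa\int_0^\infty|1-A(\tau)|^2d\tau\le C^2\alpha .
\tag{15}
$$

For the proof, note that the two conditions on $d_j$ give $MD_2=\kappa a^\dagger\psi_1+i\sum_jW_jd_j$, as in Eq. (11). Hence $\zeta=\psi_2-D_2$ obeys $M\zeta=-i\sum_jW_jd_j$ and $a\zeta=\xi(0)$. Let $y_j$ be the component of $\xi(0)$ on atom $j$, and put $Y^2=\sum_j\|y_j\|^2$. The doubly excited components $f_j$ of $\zeta$ satisfy $m_jf_j=-iW_j(d_j+y_j)$.

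We insert these relations into ${\rm Re}\langle\zeta|M|\zeta\rangle\ge\kappa\|a\zeta\|^2+\sum_j{\rm Re}\langle f_j|m_j|f_j\rangle$ and obtain

$$
\|\xi(0)\|^2=|1-A(0)|^2+Y^2\le-\frac1\kappa\sum_j{\rm Re}\langle y_j|W_j^\dagger m_j^{-1}W_j|d_j+y_j\rangle\le C\sqrt\alpha\,Y .
$$

The last step uses the Cauchy–Schwarz inequality and the facts that, on doubly excited levels, $m_j^{-1}$ has positive Hermitian part and norm at most $1/\Gamma_4$. Maximizing over $Y$ gives the first bound in Eq. (15). Since $Y\le\|\xi(0)\|$, we also have $\|\xi(0)\|^2\le C^2\alpha$. The second bound then follows by integrating $d\|\xi\|^2/d\tau\le-2\kappa|1-A|^2$.

Since $g^{(2)}\ge|A|^2$ still holds, complete antibunching requires $\alpha\ge4/C^2$. A long delay might thus compensate for weak coupling. The four-level scheme cannot exploit this, but the five-level scheme can, through the term proportional to $1/\Omega$ in Eq. (10). A second photon transfers the stored amplitude $G/\Omega$ from level 2 to level 5, from which the field $\Omega'$ returns it to the cavity. The resulting photon pair interferes with the directly transmitted pair.

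Our main result is that this interference can be made complete. *For every $N\ge1$ and every $C>0$, there is a nonzero complex $\Omega$ for which $A(0)=0$.* All other parameters may be fixed arbitrarily, provided that the two equalities

$$
2\delta+\varepsilon=\Omega'^2/\varepsilon,\qquad \Gamma_3^2+\delta^2+\Omega'^2=(N-1)g^2
\tag{16}
$$

do not both hold.

To prove it, regard $A(0)$ as a continuous function of $\Omega$ on the punctured complex plane. Equation (16) is equivalent to $\Lambda=G_1^2$ at $\Omega=0$. Outside this exceptional case, $\tilde\Omega$ has a nonzero limit as $\Omega\to0$, and by Eq. (10) so does $\Omega A(0)$. Thus $A(0)$ has winding number $-1$ around zero when $\Omega$ traverses a sufficiently small circle. On any circle with $|\Omega|>CG/2$, Eq. (15) gives $|1-A(0)|<1$, so the winding number is zero. The winding number cannot change without $A(0)$ vanishing, so a zero lies between the two circles.

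If level 3 decays only to level 1, Eq. (5) now gives $g^{(2)}(0)=0$ exactly, at full transparency. Both winding numbers are stable under small perturbations. The zero therefore persists for slightly unequal atom-cavity couplings, which also leave the transparency exact.

We next show that many atoms remove the restriction on the branching ratio, and we find the operating point and $g^{(2)}(\tau)$ explicitly. Take $h'=h$, $\varepsilon>0$ and $\Delta=0$, the last being the tuning identified in Ref. [6]. With $c=C/2$, choose

$$
\delta=\frac{G^2}\kappa,\qquad |\Omega|^2+\Omega'^2=2\delta\varepsilon,\qquad \frac\Omega{\Omega'}=-\frac{ic}{2(1+c)} .
\tag{17}
$$

We hold $g$, $h$ and all decay rates fixed, and let $N\to\infty$ and $\varepsilon\to0$ with $N\varepsilon\to\infty$. Define

$$
\mu=\frac{|\Omega|^2}{2\delta\varepsilon}=\frac{c^2}{c^2+4(1+c)^2},\qquad \theta=\frac c{c+(1+i)(1+c)} .
$$

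Here $\eta=\Gamma_3-i\delta+i\varepsilon$, so $\Lambda/\delta^2\to1$ and

$$
\frac{\tilde\Omega}{\Omega'}\to1,\qquad \frac v\kappa\to1+i,\qquad \frac R\delta\to1+i,\qquad \frac{h^2}{\kappa Q}\to(1+i)\theta,\qquad \frac{BB'}{RQ}\to0 .
$$

Then $x_4\simeq ihG/(\Omega Q)$, and Eqs. (9) and (10) give

$$
\frac{\Omega x_2+G}G\to(1+i)\theta,\qquad \frac{\Omega'x_5}G\to(1+i)(1-\theta),\qquad A(0)\to0 .
\tag{18}
$$

The vector $\xi(0)$ has photon component $A(0)-1$ and atomic components $x_3$, $x_2+G/\Omega$ and $x_5$. Under $\dot\xi=-M\xi$, the Laplace transforms of its photon and level-3 components are

$$
\hat\xi_a=\frac{A(0)-1-iG\hat\xi_3}{\lambda+\kappa},\qquad
\hat\xi_3=\frac1{F}\left[x_3-\frac{iG[A(0)-1]}{\lambda+\kappa}-\frac{i(\Omega x_2+G)}\lambda-\frac{i\Omega'x_5}{\lambda+i\varepsilon}\right],
$$

$$
F(\lambda)=\lambda+\tilde\Gamma_3+\frac{G^2}{\lambda+\kappa}+\frac{|\Omega|^2}\lambda+\frac{\Omega'^2}{\lambda+i\varepsilon}.
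$$

The poles are the four zeros of $F$. Two are of order $\varepsilon$, since for $\lambda=\varepsilon\ell$ Eq. (18) gives

$$
\varepsilon\hat\xi_a\to-\frac{\ell+i\theta}{\ell^2+\ell+(1+i)\mu}.
\tag{19}
$$

The roots $\ell_\pm=\frac12[-1\pm\sqrt{1-4(1+i)\mu}\,]$ are distinct. Their real parts are negative for small $\mu$, and a purely imaginary root requires $\mu=0$ or $\mu=1$. They are therefore negative throughout our range $0<\mu<1/5$.

The third pole lies at $\lambda=-i\delta+O(1)$, with real part tending to $-\Gamma_3$. Its residue in $\hat\xi_a$ is $O(\kappa^2/G^2)$. The fourth tends to $-(1-i)\kappa$. Its residue also tends to zero, because the four residues sum to $A(0)-1\to-1$ and those of Eq. (19) already sum to $-1$.

It remains to bound the jumps. Every residue of $\hat\xi_3$ is $O(\kappa/G)$, so the integral in Eq. (5) is $O(\kappa^2/G^2\varepsilon)$. Also $|x_5|^2=O(\kappa/\varepsilon)$ and $\|K^{-1}\|=O(1/\delta)$, so Eq. (8) gives

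$$
\langle\psi_2|n_3|\psi_2\rangle=|x_3|^2+2|x_{33}|^2+|x_{35}|^2=O(\kappa^3/G^2\varepsilon).
$$

The right side of Eq. (5) is thus $O(\gamma_c\kappa^2/Ng^2\varepsilon)$ and vanishes in the limit. For every $C>0$ and every branching ratio with $\gamma_{31}>0$, we obtain, uniformly in $\tau\ge0$,

$$
g^{(2)}(\tau)=\left|1-\frac{(\ell_++i\theta)e^{\ell_+\varepsilon\tau}-(\ell_-+i\theta)e^{\ell_-\varepsilon\tau}}{\ell_+-\ell_-}\right|^2+o(1).
\tag{20}
$$

In particular, $g^{(2)}(0)\to0$. At weak coupling $\theta=O(C)$ and $\mu=O(C^2)$, and the limiting function is

$$
g^{(2)}(\tau)=(1-e^{-\varepsilon\tau})^2+O(C),
\tag{21}
$$

again uniformly in $\tau$. This is the correlation function of a weakly driven two-level emitter, with a recovery time $1/\varepsilon$ much longer than the cavity lifetime. Four-level atoms with the same cooperativity have $g^{(2)}(0)>1-2C$.

The delay used is close to the least possible. By the second bound in Eq. (15), any transparent level scheme of the class considered there that produces the dip (21) needs $\alpha\ge\kappa/(\varepsilon C^2)$ to leading order in $C$. The choice (17) has $\alpha=\kappa/(2\varepsilon\mu)\simeq8\kappa/(\varepsilon C^2)$.

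This delay also sets the practical limits. We have neglected ground-state decoherence, which must be slow on the time scale $(1+\alpha)/\kappa$. At finite drive the results acquire corrections of order $\beta^2$, whose coefficients we have not bounded. Since the atoms store $\alpha\beta^2$ excitations, we expect the usable photon flux to fall as $C$ decreases. Full transparency should therefore not be read as high brightness.

In summary, we have solved the two-photon problem of cavity EIT for any number of atoms. In the four-level scheme, single-atom parameters impose sharp limits on both the anharmonicity and the antibunching. With one more ground-state sublevel, complete antibunching and full linear transmission coexist at any cooperativity. The cancellation is exact for every $N$ when level 3 decays only to the ground state, and it is approached at large $N$ otherwise. At weak coupling the scheme requires a group delay of order $C^{-2}$ times the antibunching time, and Eq. (15) shows that this scaling is optimal.

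---

[1] H. Schmidt and A. Imamoğlu, Opt. Lett. **21**, 1936 (1996).

[2] A. Imamoğlu, H. Schmidt, G. Woods, and M. Deutsch, Phys. Rev. Lett. **79**, 1467 (1997).

[3] P. Grangier, D. F. Walls, and K. M. Gheri, Phys. Rev. Lett. **81**, 2833 (1998); K. M. Gheri, W. Alge, and P. Grangier, Phys. Rev. A **60**, R2673 (1999).

[4] M. J. Werner and A. Imamoğlu, Phys. Rev. A **61**, 011801(R) (1999); arXiv:quant-ph/9902005.

[5] S. Rebić, A. S. Parkins, and S. M. Tan, arXiv:quant-ph/0111161 and arXiv:quant-ph/0202068; M. Bajcsy, A. Majumdar, A. Rundquist, and J. Vučković, New J. Phys. **15**, 025014 (2013).

[6] A. D. Greentree, J. A. Vaccaro, S. R. de Echaniz, A. V. Durrant, and J. P. Marangos, arXiv:quant-ph/0002091.

[7] M. J. Hartmann and M. B. Plenio, Phys. Rev. Lett. **99**, 103601 (2007).

[8] J. Tang, Y. Deng, and C. Lee, arXiv:2107.14720; J. Tang, J. Su, J. Chen, Z. Li, and Y. Deng, arXiv:2611.07382.

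[9] T. C. H. Liew and V. Savona, Phys. Rev. Lett. **104**, 183601 (2010); M. Bamba, A. Imamoğlu, I. Carusotto, and C. Ciuti, Phys. Rev. A **83**, 021802(R) (2011).

[10] H. J. Carmichael, R. J. Brecha, and P. R. Rice, Opt. Commun. **82**, 73 (1991).

[11] R. Trivedi, M. Radulaski, K. A. Fischer, S. Fan, and J. Vučković, Phys. Rev. Lett. **122**, 243602 (2019).

[12] Y. Wang, X. Zheng, T. C. H. Liew, and Y. D. Chong, arXiv:2502.09930.

[13] L. Dong, A. J. Shah, P. Kirton, H. Alaeian, and S. Felicetti, PRX Quantum **7**, 020349 (2026). For two-photon coupling with an additional emitter drive, see G. Chang and A. Abliz, arXiv:2608.15534.

[14] Y. Niu, S. Gong, R. Li, Z. Xu, and X. Liang, Opt. Lett. **30**, 3371 (2005), building on M. D. Lukin, S. F. Yelin, M. Fleischhauer, and M. O. Scully, Phys. Rev. A **60**, 3225 (1999).

[15] M. Y. Abd-Rabbou and C.-F. Qiao, arXiv:2612.28418. This work develops the block expansion for jumps that lower $n$, and also uses winding numbers to locate blockade points in the ratio of two drives.

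[16] M. D. Lukin, S. F. Yelin, and M. Fleischhauer, Phys. Rev. Lett. **84**, 4232 (2000).
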